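\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,url}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\ab}{\operatorname{ab}}

\title{CM points on $X_0(M,N)$: ideals, reality and multiplicities}
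\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clark computed the fibers of $X_0(M,N) \ra X(1)$ over CM points whose CM field has discriminant less than $-4$, and proved that $X_1(M,N) \ra X_0(M,N)$ is inert above them. We give a short proof of these results. The points of a fiber are sorted by principal ideals of the finite ring $\OO/N\OO$, and a single formula gives all residue fields and multiplicities. No isogeny volcanoes are used. The argument applies without change to the fields $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$, which were treated by Clark and Saia.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\noindent
This paper gives a new proof of the description of CM points on the modular curves $X_0(M,N)$ and $X_1(M,N)$ obtained by Clark \cite{Clark22} and completed by Clark-Saia \cite{CS22}.

\subsection{The Curves and Their CM Loci}
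Fix positive integers $M \mid N$. As in \cite{Clark22}, let $X_0(M,N)_{/\Q}$ be the modular curve attached to
\[ H_0 \coloneqq \left\{ \begin{pmatrix} a_1 & a_2 \\ 0 & a_3 \end{pmatrix} \in \GL_2(\Z/N\Z) \ \middle| \ a_2 \equiv 0, \ a_1 \equiv a_3 \pmod{M} \right\}, \]
and let $X_1(M,N)_{/\Q}$ be the one attached to the subgroup $H_1 \subset H_0$ on which $a_1 = \pm 1$. Taking $M = 1$ gives $X_0(N)$ and $X_1(N)$.

Let $K \subset \C$ be an imaginary quadratic field, with ring of integers $\Z_K$ and discriminant $\Delta_K$. For $k \in \Z^+$, the $j$-invariant of the lattice $\Z + k\Z_K$ is real. It generates the \textbf{rational ring class field} $\Q(k)$ over $\Q$ and the \textbf{ring class field} $K(k)$ over $K$, so $[K(k):\Q(k)] = 2$ and $\Q(k) = K(k) \cap \R$.

Throughout, $\OO$ is the order in $K$ of conductor $\ff$ and discriminant $\Delta = \ff^2 \Delta_K$. The $j$-invariants of elliptic curves with endomorphism ring $\OO$ are conjugate over $\Q$ \cite[\S 13]{Cox89} and form a closed point $J_{\Delta} \in X(1)_{/\Q}$. A closed point of a modular curve lying over $J_{\Delta}$ is a \textbf{$\Delta$-CM point}. The problem is to list these points with their residue fields.

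\subsection{Main Results}
A \textbf{label} is a pair $(n,b)$, with $n$ a positive divisor of $N$ and $b \in \Z/2n\Z$, such that
\[ b^2 \equiv \Delta \pmod{4n} \quad \text{and} \quad \gcd(d,n,b,c) = 1, \qquad \text{where } d \coloneqq \frac{N}{n}, \ c \coloneqq \frac{b^2-\Delta}{4n}. \]
These conditions do not depend on the integer representing $b$. We call the label \textbf{real} if
\[ M \mid \gcd(2,\Delta) \quad \text{and} \quad b \equiv 0 \pmod{n \cdot \gcd(M,d)}. \]
For $d \mid N$, let $t_d$ be the number of labels with $n = N/d$, and let $r_d$ be the number of these that are real. Finally, put
\[ \delta(k) \coloneqq k \prod_{\ell \mid k} \left( 1 - \left( \frac{\Delta}{\ell} \right) \frac{1}{\ell} \right), \qquad m_d \coloneqq \lcm(M,d), \qquad \nu_d \coloneqq M \varphi(M) \frac{\delta(d)}{\delta(m_d)}. \]
Here and below $\ell$ denotes a prime number.

\begin{thm}
\label{MAIN}
Let $\Delta$ be any imaginary quadratic discriminant.
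\begin{itemize}
\item[a)] The reduced fiber of $X_0(M,N) \ra X(1)$ over $J_{\Delta}$ is isomorphic, as a $\Q$-scheme, to the spectrum of
\[ \prod_{d \mid N} \Q(m_d \ff)^{\nu_d r_d} \times K(m_d \ff)^{\nu_d (t_d - r_d)/2}. \]
The points indexed by $d$ have ramification index $1$ if $m_d = 1$ and $\# \OO^{\times}/2$ otherwise. In particular the fiber is reduced when $\Delta < -4$.
\item[b)] Exactly one closed point $\tilde{P}$ of $X_1(M,N)$ lies over each $\Delta$-CM point $P$ of $X_0(M,N)$. If $\Delta < -4$, then $\tilde{P}$ is unramified over $P$ and $[\Q(\tilde{P}):\Q(P)] = \max(1,\varphi(N)/2)$.
\end{itemize}
\end{thm}
\noindent
To find $r_d$ one only has to test $b = 0$ and $b = n$. For $t_d$ there is a closed formula. With $\chi \coloneqq \left( \frac{\Delta_K}{\ell} \right)$, put $s_{\ell}(-1,k) \coloneqq 0$, and for $L \geq 0$ put
\[ s_{\ell}(L,k) \coloneqq \begin{cases} \ell^{\lfloor k/2 \rfloor} & 0 \leq k \leq 2L \\ (1+\chi)\ell^L & k = 2L+1 \\ \chi(1+\chi) \ell^L & k \geq 2L+2. \end{cases} \]

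\begin{prop}
\label{COUNT}
Let $N = nd$. For $\ell \mid n$ write $L_{\ell} = \ord_{\ell}(\ff)$ and $k_{\ell} = \ord_{\ell}(n)$. Then
\[ t_d = \prod_{\ell \mid n, \ \ell \nmid d} s_{\ell}(L_{\ell},k_{\ell}) \prod_{\ell \mid n, \ \ell \mid d} \big( s_{\ell}(L_{\ell},k_{\ell}) - s_{\ell}(L_{\ell}-1,k_{\ell}-1) \big). \]
\end{prop}
\noindent
For $\Delta_K < -4$, these two statements contain Theorems 1.2 and 1.3 of \cite{Clark22} and the determination of the fibers made in \S\S 7--9 and the Appendix of that paper. We deduce the classification of primitive residue fields and primitive degrees in Theorem \ref{PRIM}.

\subsection{Comparison With Earlier Work}
The only previous computation of these fibers known to us is that of \cite{Clark22} and \cite{CS22}. It interprets cyclic $\ell^a$-isogenies as paths in an isogeny volcano, works out how complex conjugation acts on each kind of volcano, and enumerates the paths by type. For $X_0(\ell^a)$ and $\Delta_K < -4$ the outcome is tabulated in 95 cases. Projective torsion fields and tensor products of ring class fields then lead to general $M$ and $N$. Rosen-Shnidman \cite{RS17} had earlier used volcanoes to count cyclic subgroups according to the conductor of the quotient, and Saia \cite{Saia24} has extended the method to Shimura curves.

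We work at level $(M,N)$ from the start. To a point $x \in \OO/N\OO$ of order $N$ we attach the ideal $x\OO + N\OO$, which has the form $\Z n + \Z \frac{b+\sqrt{\Delta}}{2}$. A determinant gives the stabilizer of $\Z x$, a $2 \times 2$ matrix tells which pairs $(n,b)$ occur, and complex conjugation changes the sign of $b$. The one deep input is the classical Main Theorem of Complex Multiplication. No result of \cite{Clark22}, \cite{CS22} or \cite{BCI} is used.

Several of the ingredients have precedents.
\begin{itemize}
\item The closest is the work of Bourdon-Clark \cite[\S 7]{BCI}. They study orbits of $(\OO/N\OO)^{\times}$ on points of order $N$ through the $\OO$-module generated by a point and its annihilator, and so find the least degree of a $\Delta$-CM point on $X_1(N)_{/K}$. The condition that $\Delta$ be a square modulo $4N$ appears in \cite[Thm. 6.18]{BCI}.
\item The description of the Galois action through $(\OO/N\OO)^{\times}$ for an arbitrary order was derived from Shimura reciprocity by Stevenhagen \cite{Stevenhagen01}. Translating fibers of modular curves into orbits is standard; Novak \cite{Novak25} uses it to give an algorithm for counting rational CM points.
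\item Indexing by square roots of $\Delta$ modulo $4N$, with complex conjugation acting by a sign, comes from the theory of Heegner points \cite{Gross84}, \cite{GKZ87}. This is the case $M = 1$, $n = N$ of our labels.
\item Kwon \cite{Kwon99} used ideals stable under conjugation to classify cyclic isogenies over $\Q(j)$.
\item Bounding a field of moduli from below by an isogenous curve of larger conductor, as we do in Proposition \ref{REALFIELD}, is a device found in \cite{Parish89}, \cite[\S 4]{BCI} and \cite{CS22}.
\end{itemize}
Our contribution is the complete list of orbits, with their stabilizers and the action of conjugation, in a form that does not depend on how the primes dividing $N$ behave in $K$ or in $\OO$.

\subsection{Contents}
Section 2 turns the problem into one about orbits on a finite set. Section 3 finds the orbits, and Section 4 treats complex conjugation. Theorem \ref{MAIN} and Proposition \ref{COUNT} are proved in Section 5. Section 6 gives the application to primitive residue fields.

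\section{Level Structures and the Galois Action}

\subsection{Level structures}
Write $\OO = \Z + \Z\omega$ with $\omega = \frac{\Delta + \sqrt{\Delta}}{2}$, and put $\Nm(z) = z \overline{z}$. Let $E = \C/\OO$ and $R = \OO/N\OO$. We identify $R$ with $E[N]$ by $x \mapsto x/N$.

We use the usual moduli interpretation \cite[Ch. IV]{DR73}. For $i = 0,1$, the noncuspidal points of $X_i(M,N)(\C)$ correspond, compatibly with $\Aut(\C)$, to isomorphism classes of elliptic curves equipped with an $H_i$-orbit of bases of the $N$-torsion. The ramification index of such a point over $X(1)$ is the size of the orbit of its level structure under the automorphism group of the curve.

Let $S$ be the set of pairs $(x,y) \in R \times \OO/M\OO$ obtained from a $\Z/N\Z$-basis of $R$ by reducing the second vector modulo $M$. Two bases give the same pair exactly when they differ by a matrix in $H_0$ with $a_1 = 1$. So the sets of level structures on $E$ are
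\[ S_1 \coloneqq S/\{\pm 1\}, \qquad S_0 \coloneqq S/(\Z/N\Z)^{\times}. \]
For $\alpha \in S_i$ let $P_{\alpha} \in X_i(M,N)(\C)$ be the corresponding point. Its field of definition $\Q(P_{\alpha}) \subset \C$ contains $\Q(j(E)) = \Q(\ff)$ and is isomorphic to the residue field of the underlying closed point. Every point over $j(E)$ is some $P_{\alpha}$, and $P_{\alpha} = P_{\beta}$ if and only if $\beta \in \OO^{\times} \alpha$.

Complex conjugation acts on $S$, and so does the group $U \coloneqq (\OO \otimes \widehat{\Z})^{\times}$, through its quotient $R^{\times}$. For $k \in \Z^+$ put
\[ U_k \coloneqq ((\Z + k\OO) \otimes \widehat{\Z})^{\times} = \{ u_0 + u_1 \omega \in U \mid u_0 \in \widehat{\Z}, \ u_1 \in k \widehat{\Z} \}. \]
Then
\begin{equation}
\label{UEQ}
U_k \cap U_{k'} = U_{\lcm(k,k')}, \qquad [U:U_k] = \frac{\# (\OO/k\OO)^{\times}}{\varphi(k)} = \delta(k).
\end{equation}

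\subsection{Reciprocity}
For a finite id\`ele $s$ of $K$, let $\rec(s) \in \Aut(K^{\ab}/K)$ be the inverse of its Artin symbol. Since $K$ is imaginary quadratic, $\rec$ is surjective and is trivial on $K^{\times}$.

\begin{thm}[Main Theorem of Complex Multiplication {\cite[Thm. 5.4]{Shimura71}}]
\label{CM}
Let $\Lambda \subset K$ be a lattice, let $A_{/\C}$ be an elliptic curve, and let $\xi: \C/\Lambda \ra A(\C)$ be an analytic isomorphism. Suppose that $\sigma \in \Aut(\C/K)$ restricts to $\rec(s)$ on $K^{\ab}$. Then there is an analytic isomorphism $\xi': \C/s\Lambda \ra A^{\sigma}(\C)$ such that $\sigma(\xi(z)) = \xi'(sz)$ for all $z \in K/\Lambda$.
\end{thm}

\begin{prop}
\label{DICT}
Let $i \in \{0,1\}$ and $\alpha \in S_i$.
\begin{itemize}
\item[a)] The $\Delta$-CM points of $X_i(M,N)$ correspond bijectively to the $U$-orbits on $S_i$, taken up to complex conjugation.
\item[b)] We have $K \not\subset \Q(P_{\alpha})$ if and only if the orbit $U\alpha$ is stable under complex conjugation.
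\item[c)] If the stabilizer of $\alpha$ in $U$ is $U_k$, then $K(P_{\alpha}) = K(k\ff)$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\sigma \in \Aut(\C/K)$ restrict to $\rec(s)$, and let $\Lambda = \Z + k\OO$. By Theorem \ref{CM}, $\sigma$ fixes $j(\C/\Lambda)$ if and only if $s\Lambda$ is homothetic to $\Lambda$. That is,
\begin{equation}
\label{RCFEQ}
\sigma \text{ fixes } K(k\ff) \text{ pointwise} \iff s \in K^{\times} U_k.
\end{equation}
Taking $k = 1$, each $\sigma \in \Aut(\C/K(\ff))$ restricts to $\rec(u)$ for some $u \in U$, and every $u \in U$ arises in this way. As $u\OO = \OO$, Theorem \ref{CM} gives $\sigma(P_{\alpha}) = P_{u\alpha}$. Complex conjugation sends $P_{\alpha}$ to $P_{\overline{\alpha}}$, because the Weierstrass function of the lattice $\OO = \overline{\OO}$ commutes with it. It also represents the nontrivial coset of $\Aut(\C/K(\ff))$ in $\Aut(\C/\Q(\ff))$.

Closed points over $J_{\Delta}$ are the $\Aut(\C/\Q(\ff))$-orbits of points over $j(E)$, and $\OO^{\times} \subset U$. This gives a). We have $K \not\subset \Q(P_{\alpha})$ if and only if an element of the nontrivial coset fixes $P_{\alpha}$, which gives b). In c), the automorphism $\sigma \in \Aut(\C/K(\ff))$ fixes $P_{\alpha}$ if and only if $u \in \OO^{\times} U_k = U \cap K^{\times} U_k$, and we conclude by (\ref{RCFEQ}).
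\end{proof}

\section{Orbits and Ideals}

\subsection{Points of order $N$}
The order of an element of $R$ always means its additive order.

\begin{lemma}
\label{DET}
Let $x \in R$ have order $N$. Put $n = \gcd(\Nm(x),N)$ and $d = N/n$.
\begin{itemize}
\item[a)] The group $R/xR$ is cyclic of order $n$.
\item[b)] The stabilizer of the subgroup $\Z x$ in $U$ is $U_d$.
\end{itemize}
\end{lemma}
\begin{proof}
For $z \in R$, let $\lambda(z) \in \Z/N\Z$ be the coefficient of $\omega$ in $\overline{x}z$. This is the determinant of $(x,z)$ with respect to the basis $(1,\omega)$. Since $x$ is part of a basis of $R$, the map $\lambda$ is surjective with kernel $\Z x$. Both assertions now follow from
\[ \lambda\big((u_0 + u_1 \omega)x\big) = u_1 \Nm(x). \qedhere \]
\end{proof}
\noindent
We recall the description of the ideals $I \subset \OO$ for which $\OO/I$ is a cyclic group of order $n$. Such an ideal is the kernel of a ring homomorphism $\OO \ra \Z/n\Z$, so it has the form
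\[ I(n,b) \coloneqq \Z n + \Z \theta, \qquad \theta = \frac{b + \sqrt{\Delta}}{2} \in \omega + \Z, \]
with $b$ unique modulo $2n$. Since $\theta^2 = b\theta - \frac{b^2-\Delta}{4}$, this lattice is an ideal if and only if $b^2 \equiv \Delta \pmod{4n}$. In that case, with $c = \frac{b^2-\Delta}{4n}$, multiplication by $\theta$ on the basis $(n,\theta)$ has matrix
\begin{equation}
\label{MATEQ}
\begin{pmatrix} 0 & -c \\ n & b \end{pmatrix}.
\end{equation}
The complex conjugate of $I(n,b)$ is $I(n,-b)$.

\begin{lemma}
\label{LABELS}
The relation $xR = I(n,b)/N\OO$ defines a bijection from the $U$-orbits of elements $x \in R$ of order $N$ to the labels $(n,b)$. Under it, $n = \gcd(\Nm(x),N)$.
\end{lemma}
\begin{proof}
Step 1: In a local ring, two generators of the same ideal differ by a unit. The same therefore holds in $R$, a product of local rings. So $U$-orbits on $R$ correspond to principal ideals of $R$. If $x$ has order $N$, then by Lemma \ref{DET} we have $xR = I(n,b)/N\OO$ with $n = \gcd(\Nm(x),N)$. If $x$ has smaller order, then $x \in \ell R$ for some $\ell \mid N$, so $R/xR$ is not a cyclic group. It remains to decide, for an ideal $I = I(n,b)$ with $N = nd$, when $I/N\OO$ is principal.

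Step 2: By primary decomposition and Nakayama's Lemma, $I/N\OO$ is principal if and only if for each $\ell \mid N$ the $\OO$-module $V_{\ell} = I/(\ell I + N\OO)$ is generated by one element. Note that $N\OO$ is spanned by $d \cdot n$ and $N \cdot \theta$. If $\ell \nmid d$, then $V_{\ell}$ is generated by $\theta$. If $\ell \mid d$, then $N\OO \subset \ell I$ and $V_{\ell} = I/\ell I$. An endomorphism of $\F_{\ell}^2$ has a cyclic vector if and only if it is not scalar, and (\ref{MATEQ}) is scalar modulo $\ell$ if and only if $\ell$ divides $n$, $b$ and $c$. So $I/N\OO$ is principal if and only if $\gcd(d,n,b,c) = 1$.
\end{proof}

\subsection{Orbits of level structures}
By the label of the $U$-orbit of $[x,y] \in S_0$ we mean the label of $x$.

\begin{prop}
\label{ORBITS}
Let $(n,b)$ be a label and $d = N/n$. Exactly $\nu_d$ orbits of $U$ on $S_0$ have this label, and each of their elements has stabilizer $U_{m_d}$.
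\end{prop}
\begin{proof}
An element $u \in U$ fixes $[x,y]$ if and only if $ux = ax$ and $uy = ay$ for some $a \in (\Z/N\Z)^{\times}$. If so, then $u \in U_d$ by Lemma \ref{DET}, and $u \equiv a \pmod{M}$ because $x,y$ give a basis of $\OO/M\OO$. Conversely, let $u \in U_d \cap U_M$. Then $ux = ax$ for some $a \in (\Z/N\Z)^{\times}$, and $u$ acts on $\OO/M\OO$ as a scalar, which must be $a$. So the stabilizer is $U_d \cap U_M = U_{m_d}$.

By Lemmas \ref{DET} and \ref{LABELS} and by (\ref{UEQ}), the elements $x$ with label $(n,b)$ generate $\delta(d)$ distinct subgroups of $R$. Fix a generator of one of them. It can be completed to an element of $S$ in $M\varphi(M)$ ways. Thus $M\varphi(M)\delta(d)$ elements of $S_0$ have label $(n,b)$, and they fall into orbits of size $\delta(m_d)$.
\end{proof}

\section{Reality}

\subsection{Stable orbits}

\begin{prop}
\label{STABLE}
A $U$-orbit on $S_0$ is stable under complex conjugation if and only if its label is real.
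\end{prop}
\begin{proof}
Let $[x,y]$ have label $(n,b)$, and put $d = N/n$ and $I = I(n,b)$. Since $U$ contains $\widehat{\Z}^{\times}$, the orbit is stable if and only if $(\overline{x},\overline{y}) = (ux,uy)$ for some $u \in U$.

Step 1: Suppose there is such a $u$. Then $\overline{I} = I$, that is, $n \mid b$. Moreover $\overline{z} = uz$ for every $z \in \OO/M\OO$, since this holds on a basis. Taking $z = 1$ gives $u \equiv 1 \pmod{M}$. Taking $z = \omega$ then gives $2\omega - \Delta \in M\OO$, that is, $M \mid \gcd(2,\Delta)$. A real label also satisfies $n \mid b$ and $M \mid \gcd(2,\Delta)$, so from now on we assume both.

Step 2: Suppose $\gcd(M,d) = 1$, so that the label is real. Then $\nu_d = M\varphi(M)/\delta(M) = 1$. The unique orbit with label $(n,b) = (n,-b)$ is stable.

Step 3: Otherwise $M = 2$, and $\Delta$ and $d$ are even. Conjugation is trivial on $\OO/2\OO$, so by Step 1 the orbit is stable if and only if $\overline{x} = ux$ for some $u \in U$ with $u \equiv 1 \pmod{2}$. As $d$ is even, $N\OO \subset 2I$. So $x$ generates the $\OO/2\OO$-module $I/2I$, which has order $4$ and is therefore free of rank one.

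By Lemma \ref{LABELS} there is $u \in U$ with $\overline{x} = ux$, and for any such $u$, conjugation acts on $I/2I$ as multiplication by $u$. Hence the orbit is stable if and only if conjugation is trivial on $I/2I$. This says that $\overline{\theta} - \theta = b - 2\theta$ lies in $2I$, or $2n \mid b$, which is the condition for the label to be real.
\end{proof}

\subsection{The residue field of a stable orbit}
For a stable orbit, the residue field is a subfield of index $2$ in $K(m_d\ff)$ that does not contain $K$. There may be several isomorphism classes of such subfields. We identify the right one by exhibiting a $j$-invariant in it.

\begin{prop}
\label{REALFIELD}
If $\alpha = [x,y] \in S_0$ has real label $(n,b)$ and $d = N/n$, then $\Q(P_{\alpha}) \cong \Q(m_d \ff)$.
\end{prop}
\begin{proof}
Step 1: Put $m = m_d$ and $e_0 = \prod_{\ell \mid d} \ell^{\ord_{\ell}(N)}$, so that $\gcd(\Nm(x),e_0) = e_0/d$. We define $e \in \Z^+$ and an element $z \in \OO/e\OO$ of order $e$.
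\begin{itemize}
\item If $m = d$, let $e = e_0$ and $z \equiv x \pmod{e}$.
\item Otherwise $M = 2$, $d$ is odd, $m = 2d$, and $n$ and $\Delta$ are even. The nonunits of $\OO/2\OO \cong \F_2[T]/(T^2)$ form a line, which contains $x$ because $\Nm(x)$ is even. So $y$ has odd norm. Let $e = 2e_0$, $z \equiv x \pmod{e_0}$ and $z \equiv y \pmod{2}$.
\end{itemize}
In both cases
\begin{equation}
\label{ZEQ}
\gcd(\Nm(z),e) = e/m, \quad \text{and every prime dividing $e$ divides $m$.}
\end{equation}
The subgroup $G = \langle z/e \rangle$ of $E$ is $\langle x/N \rangle[e_0]$ in the first case and $\langle x/N \rangle[e_0] + \langle y/2 \rangle$ in the second. It is thus determined by the level structure, so every automorphism of $\C$ fixing $P_{\alpha}$ fixes $j' \coloneqq j(E/G)$. Hence $j' \in \Q(P_{\alpha})$.

Step 2: As $\SL_2(\Z) \ra \SL_2(\Z/e\Z)$ is surjective, we may lift $z$ to a member of a $\Z$-basis $(z,w)$ of $\OO$. The form $\Nm(Xz+Yw) = a_0X^2 + a_1XY + a_2Y^2$ has discriminant $\Delta$, and it is primitive because it represents $1$. We have $E/G \cong \C/(\Z z + \Z ew) \cong \C/(\Z + \Z\tau)$, where $\tau = -z/(ew)$ is a root of
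\[ a_0 + a_1 e Y + a_2 e^2 Y^2. \]
This polynomial has discriminant $e^2\Delta$. Its content is $e/m$: a prime $\ell \nmid e$ cannot divide all three coefficients, while for $\ell \mid e$ we have $\ord_{\ell}(a_0) = \ord_{\ell}(e/m) < \ord_{\ell}(e)$ by (\ref{ZEQ}). So the primitive integral polynomial of $\tau$ has discriminant $m^2\Delta$. This is the discriminant of the endomorphism ring of $\C/(\Z + \Z\tau)$ \cite[Lemma 7.5]{Cox89}, and therefore $\Q(j') \cong \Q(m\ff)$.

Step 3: Propositions \ref{DICT}, \ref{ORBITS} and \ref{STABLE} give $\Q(j') \subset \Q(P_{\alpha}) \subsetneq K(m\ff)$. By Step 2 the first field has index $2$ in the last, so $\Q(P_{\alpha}) = \Q(j')$.
\end{proof}

\section{CM Points on $X_0(M,N)$ and $X_1(M,N)$}

\subsection{Proof of Theorem \ref{MAIN}}
a) Fix $d \mid N$. By Proposition \ref{ORBITS}, there are $\nu_d t_d$ orbits of $U$ on $S_0$ with $n = N/d$, all with stabilizer $U_{m_d}$. By Propositions \ref{STABLE} and \ref{REALFIELD}, exactly $\nu_d r_d$ of them are stable under conjugation, and each of these gives a closed point with residue field $\Q(m_d\ff)$. The others are interchanged in pairs, and by Proposition \ref{DICT} each pair gives a closed point with residue field $K(m_d\ff)$. The ramification index is $[\OO^{\times}: \OO^{\times} \cap U_{m_d}]$, and $\OO^{\times} \cap U_{m_d} = (\Z + m_d\OO)^{\times}$ is $\{\pm 1\}$ when $m_d > 1$.

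b) Since $U \supset \widehat{\Z}^{\times}$, the map $S_1 \ra S_0$ induces a bijection on $U$-orbits, compatible with conjugation. By Proposition \ref{DICT}a), the map $X_1(M,N) \ra X_0(M,N)$ is bijective on $\Delta$-CM points. It has degree $[H_0:H_1] = \max(1,\varphi(N)/2)$, and it is unramified above $J_{\Delta}$ when $\OO^{\times} = \{\pm 1\}$. \qed

\medskip \noindent
We also recover \cite[Thm. 9.1b)]{Clark22}.

\begin{cor}
The residue field of a $\Delta$-CM point $P \in X_0(M,N)$ is formally real if and only if it does not contain $K$. This holds for $P$ if and only if, for every $\ell \mid N$, it holds for the image of $P$ on $X_0(\ell^{\ord_{\ell}(M)},\ell^{\ord_{\ell}(N)})$.
\end{cor}
\begin{proof}
The first assertion follows from Theorem \ref{MAIN}a). By the Chinese Remainder Theorem, a $U$-orbit on $S_0$ is the product of its images at these prime power levels. So it is stable under conjugation if and only if they all are, and Proposition \ref{DICT}b) applies.
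\end{proof}

\subsection{Proof of Proposition \ref{COUNT}}
\label{COUNTSEC}
The ideals $I = I(n,b)$ correspond to ring homomorphisms $\OO \ra \Z/n\Z$, and these may be chosen independently at each $\ell \mid n$. By (\ref{MATEQ}), $\ell$ divides $\gcd(n,b,c)$ if and only if $\OO$ acts on $I/\ell I$ by scalars, and this depends only on the choice at $\ell$. So we may assume that $n = \ell^k$ with $k \geq 1$. Put $L = \ord_{\ell}(\ff)$.

Step 1: We show that there are $s_{\ell}(L,k)$ homomorphisms $\OO \ra \Z/\ell^k\Z$. Write $\Z_K = \Z[\eta]$, and let $g$ be the minimal polynomial of $\eta$. Since $\OO \otimes \Z_{\ell} = \Z_{\ell}[\ell^L \eta]$, we must count the roots $r$ modulo $\ell^k$ of $\ell^{2L} g(r/\ell^L)$. This expression has valuation $2\ord_{\ell}(r)$ if $\ord_{\ell}(r) < L$, and valuation at least $2L$ otherwise.

For $k \leq 2L$ the condition is therefore $\ord_{\ell}(r) \geq k/2$, which has $\ell^{\lfloor k/2 \rfloor}$ solutions. For $k > 2L$ we need $r = \ell^L r'$, where $r'$ is taken modulo $\ell^{k-L}$ and $g(r') \equiv 0 \pmod{\ell^{k-2L}}$. The count is then $\ell^L$ times the number of homomorphisms $\Z_K \ra \Z/\ell^{k-2L}\Z$. That number is $2$ if $\ell$ splits in $K$, is $1$ if $\ell$ ramifies and $k = 2L+1$, and is $0$ otherwise.

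Step 2: If $\ell \mid d$, we must discard the triples $(\ell^k,b,c)$ that are divisible by $\ell$. Dividing by $\ell$ identifies them with the triples $(\ell^{k-1},b',c')$ of discriminant $\Delta/\ell^2$, with $b'$ taken modulo $2\ell^{k-1}$. If $L = 0$ there are none, since $\Delta/\ell^2$ is not a discriminant. If $L \geq 1$ there are $s_{\ell}(L-1,k-1)$, by Step 1. \qed

\subsection{Examples}

\begin{example}
Let $\Delta = -20$ and $N = 12$. The labels are $(1,0)$, $(2,2)$, $(3,\pm 2)$ and $(6,\pm 2)$, with $d = 12, 6, 4, 2$ respectively. For $M = 1$ the first two are real. For $M = 2$ only the first is real, and $\nu_d = 2$ for these four values of $d$. So the fibers on $X_0(12)$ and $X_0(2,12)$ are the spectra of
\[ \Q(12) \times \Q(6) \times K(4) \times K(2) \quad \text{and} \quad \Q(12)^2 \times K(6) \times K(4)^2 \times K(2)^2. \]
Their degrees over $J_{\Delta}$ are $8+4+8+4 = 24$ and $16+8+16+8 = 48$, the degrees of the two coverings.
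\end{example}

\begin{example}
Let $\ell > 2$ split in $K$, let $L = \ord_{\ell}(\ff) \geq 1$, and let $(M,N) = (1,\ell^a)$ with $a > 2L$. The nonzero values of $t_d$ for $d = \ell^{a-k}$ are as follows.
\[ \begin{array}{c|c|c|c|c|c}
k & 0 & 2i, \ 0 < i < L & 2L & 2L < k < a & a \\ \hline
t_d & 1 & (\ell-1)\ell^{i-1} & (\ell-2)\ell^{L-1} & 2(\ell-1)\ell^{L-1} & 2\ell^L \\
r_d & 1 & 0 & 1 & 0 & 0
\end{array} \]
This gives Cases 22, 28 and 29 of the Appendix of \cite{Clark22}.
\end{example}

\begin{remark}
A reader comparing with that Appendix should allow for some misprints. For instance, in Case 44 the field $K(\ff)$ is listed twice. Theorem \ref{MAIN} gives it once, in agreement with \cite[\S 7]{Clark22} and with the degree of $X_0(4) \ra X(1)$.
\end{remark}

\section{Primitive Residue Fields and Primitive Degrees}
\noindent
Following \cite{Clark22}, we call the residue field of a $\Delta$-CM point on a given curve \textbf{primitive} if no other such field embeds in it as a proper subfield. We call the degree of a $\Delta$-CM point \textbf{primitive} if no other such degree properly divides it. To find these we only need to minimize $m_d$ over all labels and over the real labels.

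Let $\kappa_{\ell}$ be $\infty$, $2\ord_{\ell}(\ff)+1$ or $2\ord_{\ell}(\ff)$ according as $\ell$ is split, ramified or inert in $K$, and put
\[ n_0 \coloneqq \prod_{\ell \mid N} \ell^{\min(\ord_{\ell}(N),\kappa_{\ell})}, \qquad C \coloneqq \lcm(M,N/n_0). \]
Let $D = \Delta$ if $\Delta$ is odd and $D = \Delta/4$ if $\Delta$ is even, and put
\[ D' \coloneqq \begin{cases} 2D & \text{if } M = 1, \ \Delta \equiv 4 \ (\mathrm{mod}\ 8), \text{ and either } 4 \nmid N \text{ or } D \equiv 3 \ (\mathrm{mod}\ 4) \\ D & \text{otherwise,} \end{cases} \]
\[ B \coloneqq \lcm(M,N/\gcd(N,D')). \]

\begin{thm}
\label{PRIM}
Consider the $\Delta$-CM points on $X_0(M,N)$.
\begin{itemize}
\item[a)] If $M \nmid \gcd(2,\Delta)$, the only primitive residue field is $K(C\ff)$.
\item[b)] Suppose $M \mid \gcd(2,\Delta)$. Then $C \mid B$; put $q \coloneqq [K(B\ff):K(C\ff)]$. If $q = 1$, the only primitive residue field is $\Q(B\ff)$. If $q > 1$, the primitive residue fields are $\Q(B\ff)$ and $K(C\ff)$. In that case both of their degrees are primitive if $q$ is odd, and only $[K(C\ff):\Q]$ is primitive if $q$ is even.
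\item[c)] In the situation of part b), suppose $\Delta < -4$. Then $q$ is the product over $\ell \mid N$ of the integers $q_{\ell} \coloneqq \delta(\ell^{\ord_{\ell}(B)})/\delta(\ell^{\ord_{\ell}(C)})$. The factor $q_{\ell}$ is odd and greater than $1$ exactly when $\ell$ is odd, $\ell$ splits in $K$, and $0 < 2\ord_{\ell}(\ff) < \ord_{\ell}(N)$.
\end{itemize}
\end{thm}
\begin{proof}
Step 1: We show that $C \mid m_d$ for every label, with equality for some label. By \S \ref{COUNTSEC}, a divisor $n$ of $N$ admits a solution of $b^2 \equiv \Delta \pmod{4n}$ if and only if $n \mid n_0$. This gives the divisibility. Any solution for $n = n_0$ is a label, since a prime $\ell$ dividing $d$ and $c$ would give a solution for the divisor $\ell n_0$ of $N$. Part a) follows, because in that case no label is real. From now on $M \mid \gcd(2,\Delta)$.

Step 2: We show that $B \mid m_d$ for every real label $(n,b)$. We may take $b \in \{0,n\}$. The congruence $b^2 \equiv \Delta \pmod{4n}$ gives $n \mid D$, which suffices, unless $b = n = 2n'$ with $n'$ odd. In that case $D = n'(n'-2c)$ is an odd multiple of $n'$, and $c$ is odd if and only if $D \equiv 3 \pmod{4}$. If $M = 1$, then $D' = 2D$, because $d$ or $c$ is odd, and so $n \mid D'$. If $M = 2$, then reality forces $d$ to be odd, and $m_d = N/n'$ is a multiple of $B$.

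Step 3: We exhibit a real label with $n = \gcd(N,D')$, and so with $m_d = B$. If $\Delta$ is even and $n \mid D$, take $b = 0$: then $c = -D/n$ is prime to $d$. Otherwise $M = 1$, and either $\Delta$ and $n$ are odd, or $D' = 2D$ and $n \equiv 2 \pmod{4}$. Take $b = n$, so that $c$ is an integer. An odd prime dividing $n$ and $c$ divides $\Delta/n = n - 4c$, hence divides $D'/n$, hence does not divide $d$. If $n$ is even, then the definition of $D'$ ensures that $d$ or $c$ is odd. So $(n,b)$ is a real label, and Step 1 gives $C \mid B$.

Step 4: Every residue field now contains a copy of $\Q(B\ff)$ or of $K(C\ff)$, and the former occurs. If $q = 1$, then $\Q(B\ff) \subset K(C\ff)$. If $q > 1$, a label with $m_d = C$ is not real, by Step 2, so $K(C\ff)$ occurs as well. It does not embed in the real field $\Q(B\ff)$. Nor does it contain a copy of $\Q(B\ff)$, for it would then contain a copy of $K(B\ff)$. With $h = [K(C\ff):K]$, the two fields have degrees $qh$ and $2h$, and part b) follows.

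Step 5: For $\Delta < -4$ we have $[K(k\ff):K(\ff)] = \delta(k)$ \cite[Cor. 7.28]{Cox89}, so $q = \prod q_{\ell}$. The factor $q_2$ is a power of $2$: if $\left( \frac{\Delta}{2} \right) \neq -1$ then so is every $\delta(2^k)$, and otherwise $\ord_2(B) = \ord_2(C)$. Now let $\ell \mid N$ be odd, with $a = \ord_{\ell}(N)$ and $L = \ord_{\ell}(\ff)$. If $\ell$ does not split in $K$, then $\kappa_{\ell} = \ord_{\ell}(D')$, so $q_{\ell} = 1$. If $\ell$ splits, then $q_{\ell}$ is the even number $\ell^{a-1}(\ell-1)$ when $L = 0$, and is $\ell^{\max(a-2L,0)}$ when $L \geq 1$.
\end{proof}
\noindent
This recovers the lists of \cite[\S 8]{Clark22} and \cite[Thm. 9.2]{Clark22}; the condition in part c) is Case 1.5b) of that paper. For $\Delta < -4$, Theorem \ref{MAIN}b) shows that the primitive degrees on $X_1(M,N)$ are those on $X_0(M,N)$ multiplied by $\max(1,\varphi(N)/2)$.

\end{document}
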